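\documentclass[aps,prl,amsmath,amssymb,notitlepage,twocolumn,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Outer}[2]{\left|{#1}\middle\rangle\middle\langle{#2}\right|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\hat{1}}
\newcommand{\bsig}{\hat{\bm{\sigma}}}

\begin{document}

\title{Exact noise and loss limits for metasurface imaging with entangled photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patterns overlaid on a metasurface can be imaged one at a time by measuring the partner of the illuminating photon, and it has been reported that this works only with entangled light. That conclusion assumes a restricted classical source and a trusted herald detector. Here, we drop both assumptions and find exactly when the images require entanglement. For a Bell state with white noise, visibility $\mu$ and heralding efficiency $\eta$, a single unentangled source reproduces the images of every metasurface, for every measurement on the herald photon, if and only if $\mu\le1-\eta/2$. For metasurfaces that respond only to linear polarisation the condition is $\mu\le\sin(\pi\eta/2)/(\pi\eta/2)$. Exact limits were previously known only without loss or only for projective measurements, and the first condition proves the qubit case of a conjecture of Sekatski. We also show that dephasing alone leaves no efficiency threshold, and we obtain the exact limit for lossy Werner states in every dimension.\\
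\\
Keywords: Metasurfaces, Quantum imaging, Quantum steering, Heralding efficiency
\end{abstract}

\maketitle

Polarisation entanglement survives transmission through nanostructured metal films \cite{Altewischer}, and metasurfaces are now used to turn it into images. Altuzarra \emph{et al.} overlaid a star and a triangle made of orthogonal slit antennas and selected either one by measuring a distant herald photon \cite{Altuzarra}. With the sample rotated by $45^\circ$, the selection worked for entangled pairs and failed for a mixture of $H$ and $V$ polarised pairs. Later work has addressed the discrimination of polarisation objects \cite{Vega}, quantum holograms \cite{Liang,Chen} and spatially resolved tests of entanglement and nonlocality \cite{Dehghan,Li}.

The comparison in Ref.~\cite{Altuzarra} assumes, as its authors state, that the unentangled source emits only $H$ and $V$ photons. A mixture of diagonal and anti-diagonal pairs gives the same $45^\circ$ images as the entangled state. Testing both bases does not settle the matter unless the herald detector is trusted. A source that alternates at random between the two mixtures, with a detector that stays silent when the basis is wrong, gives perfect images in both bases at 50\% heralding efficiency.

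Whether heralded images need entanglement is therefore a question of quantum steering \cite{Wiseman} with loss. Two limits of it have been solved. Without loss, the classical models of Werner \cite{Werner} and Barrett \cite{Barrett} have been completed to exact thresholds for arbitrary measurements (POVMs). This was done first for two-qubit Werner states \cite{ZhangChitambar,Renner}, and in 2026 for Bell-diagonal states \cite{Zhang} and for Werner states of any dimension \cite{ZhangChen}. With loss, the threshold is known for projective measurements: a Werner state of visibility $\mu$ can be imitated up to the efficiency $\eta=2(1-\mu)$ \cite{Bennet,Sekatski}. The lossy models for general measurements that we are aware of need an efficiency three or four times smaller \cite{Wollmann,Baker}, or $\eta\le(1-\mu)^2$ \cite{Unlimited}. Sekatski conjectured that the projective threshold holds for all measurements \cite{Sekatski}. The gap is relevant to imaging, since a metasurface in the herald arm is naturally a non-projective analyser.

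In this work, we close this gap for polarisation. We first construct an unentangled source and a herald rule that imitate every lossy analyser up to the projective threshold. We then give metasurfaces whose images cannot be imitated beyond it. The work is theoretical, and all proofs are in the Supplementary Information (SI).

{\bf Imaging scheme: } We add dephasing and white noise to the source of Ref.~\cite{Altuzarra},
\begin{equation}\label{state}
\hat\rho=\mu\left[\gamma\hat\rho_{\rm pure}+(1-\gamma)\hat\rho_{\rm mixed}\right]+(1-\mu)\,\id/4 ,
\end{equation}
with $0\le\mu,\gamma\le1$. Here $\hat\rho_{\rm pure}$ is the singlet, and $\hat\rho_{\rm mixed}$ is the equal mixture of $|H_hV_s\rangle$ and $|V_hH_s\rangle$, where $h$ and $s$ label the herald and signal photons.

The herald photon meets an analyser with efficiency $0<\eta\le1$. This is any set of click operators $\hat A_i\ge0$ with $\sum_i\hat A_i\le\eta\id$, and it may be changed from run to run. The signal photon, in a single spatial mode, meets a calibrated metasurface and camera, described by one operator $\hat M_\nu\ge0$ for each pixel $\nu$. Outcome $i$ heralds the image
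\begin{equation}
O_i(\nu)=\Tr\big[\hat\rho\,(\hat A_i\otimes\hat M_\nu)\big].
\end{equation}
The image formed by unheralded photons is recorded as well. We call the metasurface \emph{linear} if every $\hat M_\nu$ is real in the $H$--$V$ basis, as for slit antennas that are imaged directly.

We call the images \emph{classical} if they can all be produced in the following way. A source sends the signal photon in a random polarisation state, whose distribution does not depend on the analyser setting. A herald box, which knows the state and the setting, announces an outcome or stays silent. Every separable source with any herald device acts in this way, and every such model can be built from a separable source. Images that are not classical thus prove entanglement with no assumption about the source or the herald arm.

{\bf Mixed-state imaging of arbitrary metasurfaces.}
Our main result concerns the state \eqref{state} with $\gamma=1$. \emph{The images are classical for all metasurfaces and all analysers of efficiency $\eta$ if and only if}
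\begin{equation}\label{main3}
\mu\le\mu_3(\eta)=1-\frac{\eta}{2}.
\end{equation}
\emph{They are classical for all linear metasurfaces and all such analysers if and only if}
\begin{equation}\label{main2}
\mu\le\mu_2(\eta)=\frac{\sin(\pi\eta/2)}{\pi\eta/2}.
\end{equation}
The subscript counts the Stokes components that the metasurface can see. At $\eta=1$ we recover the lossless values $1/2$ \cite{ZhangChitambar,Renner} and $2/\pi$ \cite{Zhang}.

The new part of these statements is the classical model. Its source emits a Stokes vector $\bm m$ that is uniform on the Poincar\'e sphere, or on the equator for linear metasurfaces. For a polariser, the best herald box is known: it clicks when $\bm m$ lies in a cap around the required direction \cite{Bennet}. For a general analyser the caps of different outcomes overlap, and this rule breaks down.

We begin as Barrett does \cite{Barrett}, by drawing a tentative outcome with the Born rule. Barrett replaces a badly aligned outcome by a random one, which wastes the polarisation of that event. We instead keep a shortened Stokes vector for the event and pass it to another outcome (see Methods). The shortening is chosen so that each outcome receives exactly what its own cap would have supplied. The rule is explicit, has no iteration and works for any number of outcomes.

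The same model covers every $\gamma<1$ when Eq.~\eqref{main3} or \eqref{main2} holds. It also extends to an arbitrary two-qubit source. Filter the signal so that it is unpolarised \cite{Bowles}, and let $\bm c$ be the Stokes vector of the herald and $T$ the correlation matrix of the filtered state. All images are then classical if
\begin{equation}\label{general}
\|T\|\le(1-|\bm c|)\left[1-\tfrac{\eta}{2}(1-|\bm c|)\right],
\end{equation}
where $\|T\|$ is the largest singular value. For projective measurements this follows from a criterion of Baker \emph{et al.}, whose extension to general measurements costs a factor of four in $\eta$ \cite{Baker}. Equation~\eqref{general} has no such cost.

{\bf Entangled-state imaging of multiplexed patterns.}
Above the thresholds, one fixed metasurface and an ordinary herald polariser are enough. We replace the star and triangle by $2N$ patterns, where pattern $k$ transmits the Stokes vector $\bm u_k$ and has a partner that transmits $-\bm u_k$. In setting $k$ the herald polariser is chosen to select pattern $k$. With $O_k$ and $\bar O_k$ the heralded counts in that pattern and in its partner, the image visibility is
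\begin{equation}
V=\frac{\sum_k(O_k-\bar O_k)}{\sum_k(O_k+\bar O_k)} .
\end{equation}
For $2N$ equally spaced slit orientations, $N\ge2$, we find
\begin{equation}\label{vis2}
V_{\rm ent}=\mu\,\frac{1+\gamma}{2},\qquad
V_{\rm cl}\le\frac{\sin(\pi\eta/2)}{\eta N\sin(\pi/2N)}
\end{equation}
for the state \eqref{state} and for any classical images, respectively. For elliptical polarisations that cover the sphere with resolution $\delta$,
\begin{equation}\label{vis3}
V_{\rm ent}=\mu\,\frac{1+2\gamma}{3}+O(\delta),\qquad
V_{\rm cl}\le1-\frac{\eta}{2}+\delta .
\end{equation}
These are steering inequalities of a known type \cite{Bennet,Jones}. They tend to $\mu_2$ and $\mu_3$ as the number of patterns grows, which proves the `only if' part of the main result.

As an illustration, the Bell parameter $S=2.5$ of Ref.~\cite{Altuzarra} corresponds to $\mu\simeq0.88$ if the imperfection is white noise. No metasurface and no analyser can then reveal the entanglement for $\eta\le0.23$, whereas the models of Refs.~\cite{Wollmann,Baker,Unlimited} exclude only efficiencies below $0.08$. Linear metasurfaces fail for $\eta\le0.54$, and twelve slit orientations already succeed at $\eta=0.57$. Sensitivity to circular polarisation thus more than halves the efficiency that is needed.

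Dephasing, which is the degradation studied in Ref.~\cite{Altuzarra}, behaves differently. \emph{For $\mu=1$, any $\gamma>0$ and any $\eta>0$, the images of four slit patterns ($H$, $V$, diagonal and anti-diagonal) are not classical.} Any number of polariser angles greater than $16/(\eta\gamma^2)$ suffices, if they are chosen as in the SI. Without loss this follows from known results on pure steered states \cite{Song,RankTwo}. Our angles crowd towards the $H$--$V$ axis, so this test is one of principle: by Eq.~\eqref{main3}, any white noise restores a non-zero efficiency threshold.

Finally, metasurfaces can multiplex images over $d$ optical modes in place of two polarisations. Consider the antisymmetric state of two $d$-level photons, mixed with white noise at visibility $\mu$. \emph{The images are classical for all measurements on the signal and all analysers of efficiency $\eta$ if and only if}
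\begin{equation}\label{qudit}
\mu\le\mu^{(d)}(\eta)=\frac{d-1}{d\,\eta}\left[1-(1-\eta)^{d/(d-1)}\right].
\end{equation}
At $\eta=1$ this is the recent theorem of Zhang and Chen \cite{ZhangChen}. At $d=2$ it gives a second proof of Eq.~\eqref{main3}.

{\bf Conclusions.}
For a Bell state with white noise, we have found the exact region of visibility and heralding efficiency in which metasurface images require entanglement. Inside it, a multiplexed metasurface and a polariser reveal the entanglement. Outside it, no redesign of the metasurface or of the herald analyser can do so.

The result also applies beyond imaging. All qubit measurements with visibility $\mu$ and efficiency $\eta$ are jointly measurable exactly when $\eta\le2(1-\mu)$, which is the conjecture of Ref.~\cite{Sekatski} for $d=2$. Combined with the lossless threshold \cite{ZhangChitambar,Renner}, it shows that the lossy Werner states used in one-way steering experiments \cite{Wollmann,Tischler} are one-way steerable, for arbitrary measurements, exactly when $1/2<\mu\le1-\eta/2$.

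Two cases remain open. When white noise and dephasing are both present, our necessary and sufficient conditions do not meet. For $d>2$, Sekatski's conjecture concerns noisy maximally entangled states, which are not covered by Eq.~\eqref{qudit}.\\

{\bf Methods.}\\

{\bf Working principle of the classical herald box.}
Let $n=3$ for general metasurfaces and $n=2$ for linear ones. The signal Stokes vector $\bm m$ is uniform on the unit sphere of $\mathbb R^n$. An analyser is specified by probabilities $p_i$ and unit vectors $\bm a_i\in\mathbb R^n$ with $\sum_ip_i\bm a_i=0$ (see SI). We write $t_\pm=\max(\pm t,0)$ and define the radial weights
\begin{align}
h_3(r)&=\frac{1}{4\pi r^3},\\
h_2(r)&=\frac{1}{\pi^2}\int_0^{\pi/2}\frac{\sin^2\alpha\;d\alpha}{(\cos^2\alpha+r^2\sin^2\alpha)^{3/2}} .
\end{align}
The box produces a label $i$ and a score $s\in[0,1]$, and then decides whether to click.

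(1) Draw $j$ with probability $p_j(1+\bm a_j\cdot\bm m)$. Write $\bm m=z\bm a_j+\bm m_\perp$ with $\bm m_\perp\perp\bm a_j$, and let $R=\sqrt{1-z^2}$.

(2) If $z\ge0$, set $i=j$ and $s=z$, and go to step (5).

(3) Otherwise, draw $w\in[0,R]$ with density proportional to $w^{n-2}h_n(\sqrt{z^2+w^2})$. Form a vector $\bm w\perp\bm a_j$ of length $w$. For $n=3$, it makes the angle $\pm\arccos(w/R)$ with $\bm m_\perp$, the two signs being equally likely. For $n=2$, it is parallel to $\bm m_\perp$ with probability $(1+w/R)/2$ and antiparallel otherwise. Set $\bm x=z\bm a_j+\bm w$.

(4) Draw $i$ with probability proportional to $p_i(\bm a_i\cdot\bm x)_+$, and set $s=\bm a_i\cdot\bm x$.

(5) Announce $i$ if $s>s_0$ and stay silent otherwise, where $s_0=1-\eta$ for $n=3$ and $s_0=\cos(\pi\eta/2)$ for $n=2$.

{\bf Design of the test metasurfaces.}
All $2N$ patterns have the same area and peak transmission. In the linear design, pattern $k=0,\dots,2N-1$ consists of slits that transmit the polarisation angle $k\pi/2N$. In the general design, we cut the Poincar\'e sphere into $2N$ cells of equal area and diameter at most $\delta$, arranged in antipodal pairs. We take one vector $\bm u_k$ from each cell, also in antipodal pairs. Such a pattern can be made by placing a birefringent element in front of each slit.

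In both designs the total transmission is independent of polarisation, so losses in the signal arm cancel. Each setting is run for the same number of pairs. In Eqs.~\eqref{vis2} and \eqref{vis3}, $\eta/2$ is the measured fraction of camera counts that are heralded.

\newpage
\onecolumngrid

\section{Supplementary Information: Theory of heralded imaging with loss.}

We order the Stokes components as $H$--$V$, diagonal and circular, and write $\bsig$ for the corresponding Pauli operators. The state \eqref{state} is
\begin{equation}
\hat\rho=\frac14\Big(\id-\sum_{k,l}T_{lk}\,\hat\sigma_k\otimes\hat\sigma_l\Big),\qquad T=\mu\,\mathrm{diag}(1,\gamma,\gamma).
\end{equation}

\bigskip\noindent
\textbf{Heralded signal states.}
If $\sum_i\hat A_i\ne\eta\id$, we add the difference as an extra outcome, which the box later reports as silence. We also split each operator into terms of rank one, whose labels the box later merges. It is therefore enough to treat
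\begin{equation}
\hat A_i=\eta p_i(\id-\bm a_i\cdot\bsig),\qquad |\bm a_i|=1,\qquad\sum_ip_i=1,\qquad\sum_ip_i\bm a_i=0 .
\end{equation}
A partial trace gives the unnormalised signal states for outcome $i$ and for silence,
\begin{equation}\label{target}
\hat\rho^{(s)}_i=\tfrac12\eta p_i\big(\id+T\bm a_i\cdot\bsig\big),\qquad
\hat\rho^{(s)}_\varnothing=\tfrac12(1-\eta)\id .
\end{equation}
A model that reproduces these states reproduces the images of every metasurface. For linear metasurfaces it only needs to reproduce the probabilities and the first two Stokes components.

\bigskip\noindent
\textbf{Output of the classical box.}
For any unit vector $\bm a$, the component $z=\bm a\cdot\bm m$ has the density $g_3(z)=1/2$ or $g_2(z)=1/(\pi\sqrt{1-z^2})$ on $(-1,1)$. We claim that the label and score have the joint density and conditional mean
\begin{equation}\label{claim}
P(i,s)=2p_i\,g_n(s),\qquad \E[\bm m\,|\,i,s]=s\,\bm a_i,\qquad 0<s<1 .
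\end{equation}

We first integrate $h_n$ over a slice of the unit ball. For $0<z<1$ and $R=\sqrt{1-z^2}$,
\begin{equation}\label{slice}
\int_{|\bm w|\le R}h_n\big(\sqrt{z^2+|\bm w|^2}\big)\,d^{n-1}\bm w=\frac{1-z}{z}\,g_n(z).
\end{equation}
For $n=3$ the left side is $\int_z^1 2\pi r\,dr/(4\pi r^3)=(1-z)/2z$, as required. For $n=2$, put $B=\cos^2\alpha+z^2\sin^2\alpha$, so that $B+R^2\sin^2\alpha=1$. Then $\int_{-R}^R(B+w^2\sin^2\alpha)^{-3/2}dw=2R/B$. With $t=\tan\alpha$, the left side of Eq.~\eqref{slice} becomes
\begin{equation}
\frac{2R}{\pi^2}\int_0^\infty\frac{t^2\,dt}{(1+z^2t^2)(1+t^2)}=\frac{R}{\pi z(1+z)}=\frac{1-z}{z}\,\frac{1}{\pi R}.
\end{equation}

We now follow the steps in Methods. The probabilities in step (1) sum to one because $\sum_jp_j\bm a_j=0$. After this step, $(j,z)$ has the density $p_j(1+z)g_n(z)$. Given $(j,z)$, the direction of $\bm m_\perp$ is uniform. The events accepted in step (2) therefore contribute
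\begin{equation}\label{direct}
p_i(1+s)\,g_n(s)
\end{equation}
to $P(i,s)$, with mean Stokes vector $s\bm a_i$.

The remaining events have $z<0$ and density $p_j(1-|z|)g_n(z)$. In step (3), the direction of $\bm w$ is uniform. It is independent of $w$ and of the angle between $\bm w$ and $\bm m_\perp$. That angle is symmetrically distributed and has mean cosine $w/R$ for both values of $n$. Since $|\bm m_\perp|=R$, we obtain $\E[\bm m_\perp|\,j,z,\bm w]=\bm w$, that is,
\begin{equation}\label{mart}
\E[\bm m\,|\,j,\bm x]=\bm x .
\end{equation}
Given $(j,z)$, the density of $\bm w$ is $h_n(|\bm x|)$ divided by the integral \eqref{slice} at $|z|$. The joint density of $(j,\bm x)$ on the unit ball is thus
\begin{equation}
p_j(1-|z|)\,g_n(z)\,\frac{|z|\,h_n(|\bm x|)}{(1-|z|)\,g_n(z)}=p_j\,(\bm a_j\cdot\bm x)_-\,h_n(|\bm x|).
\end{equation}
The condition $\sum_jp_j\bm a_j=0$ gives, at every point $\bm x$,
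\begin{equation}
\sum_jp_j(\bm a_j\cdot\bm x)_-=\sum_ip_i(\bm a_i\cdot\bm x)_+ .
\end{equation}
Step (4) is therefore well defined, and after it $(i,\bm x)$ has the density $p_i(\bm a_i\cdot\bm x)_+h_n(|\bm x|)$. This step uses only $\bm x$, so Eq.~\eqref{mart} gives $\E[\bm m|\,i,\bm x]=\bm x$. The new density is symmetric about $\bm a_i$. Integrating it over the slice $\bm a_i\cdot\bm x=s$ with Eq.~\eqref{slice}, we find that these events contribute
\begin{equation}\label{recycled}
p_i(1-s)\,g_n(s)
\end{equation}
to $P(i,s)$, again with mean Stokes vector $s\bm a_i$. The sum of Eqs.~\eqref{direct} and \eqref{recycled} proves Eq.~\eqref{claim}.

The threshold in step (5) satisfies
\begin{equation}
2\int_{s_0}^1g_n(s)\,ds=\eta,\qquad 2\int_{s_0}^1s\,g_n(s)\,ds=\eta\,\mu_n(\eta).
\end{equation}
Outcome $i$ is thus announced with probability $\eta p_i$ and heralds the Stokes vector $\mu_n\bm a_i$. The silent events have probability $1-\eta$. Their Stokes vector is proportional to $\sum_ip_i\bm a_i$ and vanishes. For a continuum of outcomes the same argument holds with integrals in place of sums.

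\bigskip\noindent
\textbf{Shorter Stokes vectors and arbitrary sources.}
Let $\bm b_i\in\mathbb R^n$ be any vectors with $|\bm b_i|\le\mu_n$ and $\sum_ip_i\bm b_i=0$. Write $\bm b_i=\mu_nt_i\bm e_i$ with $|\bm e_i|=1$ and $0\le t_i\le1$. We run the box with the directions $\pm\bm e_i$ and weights $p_i(1\pm t_i)/2$, whose weighted sum is zero, and report both as $i$. Outcome $i$ then has probability $\eta p_i$ and heralds $\bm b_i$. For $n=3$ we take $\bm b_i=T\bm a_i$, and for $n=2$ we take its projection on the equatorial plane. This reproduces Eq.~\eqref{target}, or its linear part, whenever $\mu\le\mu_n$. It proves the `if' part of Eqs.~\eqref{main3} and \eqref{main2} for every $\gamma$.

The same probabilities $f_i(\bm m)$ of announcing $i$ give, for $n=3$ and $\gamma=1$, $\E[f_i(\bm m)(\id+\bm m\cdot\bsig)]=\eta p_i(\id+\mu\bm a_i\cdot\bsig)$. All noisy and lossy qubit measurements are therefore obtained from the single measurement with density $\id+\bm m\cdot\bsig$. Conversely, jointly measurable analysers always give classical images, so the threshold for joint measurability is also Eq.~\eqref{main3}.

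Now take any two-qubit source. If either reduced state is pure, the source is a product state. Otherwise, an invertible filter $\hat K$ makes the signal unpolarised. Filtering does not change whether a classical model exists, because $\hat K\cdot\hat K^\dagger$ maps one ensemble of signal states to another with the same herald rule. After filtering, outcome $i$ has probability $\eta p_i(1-\bm c\cdot\bm a_i)$ and unnormalised Stokes vector $\eta p_iT\bm a_i$.

We run the box at the efficiency $\eta'=\eta(1-|\bm c|)$ with $\bm b_i=T\bm a_i/(1-|\bm c|)$, which Eq.~\eqref{general} allows. This gives the correct unnormalised Stokes vectors. Outcome $i$ still lacks the probability $\eta p_i(|\bm c|-\bm c\cdot\bm a_i)\ge0$. We supply it by relabelling silent events at random, since these are unpolarised. The total needed is $\eta|\bm c|$, which leaves $1-\eta'-\eta|\bm c|=1-\eta$ for silence. This proves Eq.~\eqref{general}.

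\bigskip\noindent
\textbf{Visibility of classical images.}
Pattern $k$ has an operator proportional to $\id+\bm u_k\cdot\bsig$. In setting $k$, the polariser has $\bm a=\bm u_k$ and clicks with probability $\eta/2$. By Eq.~\eqref{target}, $V_{\rm ent}$ is the average of $\bm u_k\cdot T\bm u_k$ over $k$, which gives the values in Eqs.~\eqref{vis2} and \eqref{vis3}.

In a classical model we may take the signal states to be pure, with any distribution of $\bm m$. Let $f_k(\bm m)\in[0,1]$ be the click probability in setting $k$, and let $\ell=\sum_kf_k$. Then
\begin{equation}
V_{\rm cl}=\frac{\E\sum_kf_k\,\bm u_k\cdot\bm m}{\E\,\ell},\qquad \E\,\ell=N\eta .
\end{equation}

In the linear design, the $\bm u_k$ are spaced by $\pi/N$ on the equator. For integer $\ell$, the sum $\sum_kf_k\bm u_k\cdot\bm m$ is largest when $f_k=1$ on $\ell$ consecutive directions. It is then at most the length of their sum,
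\begin{equation}
L(\ell)=\frac{\sin(\pi\ell/2N)}{\sin(\pi/2N)} .
\end{equation}
Between integers the maximum is linear in $\ell$. Since $L$ is concave on $[0,2N]$, the bound $L(\ell)$ holds for all $\ell$. Jensen's inequality gives $V_{\rm cl}\le L(N\eta)/N\eta$, which is Eq.~\eqref{vis2}.

In the general design, set $f(\bm u)=f_k$ on cell $k$ and $q=\ell/2N$, and let $d\bm u$ be the normalised area. A cap of area $q$ maximises $\int f\,\bm u\cdot\bm m\,d\bm u$, and its mean height is $1-q$. Hence
\begin{equation}
\frac1{2N}\sum_kf_k\,\bm u_k\cdot\bm m\le\int f(\bm u)\,\bm u\cdot\bm m\,d\bm u+\delta q\le q(1-q)+\delta q .
\end{equation}
The right side is concave and $\E q=\eta/2$, which gives Eq.~\eqref{vis3}. If $\gamma=1$ and $\mu>\mu_n$, the corresponding bound is violated for some finite $N$. This completes the proof of the main result.

\bigskip\noindent
\textbf{Dephased pairs.}
Let $\mu=1$ and $q=\eta/2$. Choose the polariser $\bm a=(\cos\theta,\sin\theta,0)$ with $0<\theta\le\pi/2$, and put $t=\sin\theta$. The four patterns measure the first two Stokes components, so a classical model with click probability $f$ must satisfy
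\begin{equation}
\E f=q,\qquad \E[fm_1]=q\cos\theta,\qquad \E[fm_2]=q\gamma t .
\end{equation}
Since $m_2^2\le1-m_1^2\le2(1-m_1)$, we have $\E[fm_2^2]\le2q(1-\cos\theta)\le2qt^2$.

Let $W_t$ be the event $\gamma t/4\le|m_2|<8t/\gamma$. Smaller values of $|m_2|$ contribute at most $q\gamma t/4$ to $\E[fm_2]$. Larger values obey $|m_2|\le\gamma m_2^2/8t$, so they also contribute at most $q\gamma t/4$. The event $W_t$ must supply the remaining half, and the Cauchy--Schwarz inequality gives
\begin{equation}
(q\gamma t/2)^2\le\Pr(W_t)\,2qt^2,\qquad\text{that is,}\qquad\Pr(W_t)\ge\eta\gamma^2/16 .
\end{equation}
For $t=(\gamma^2/32)^k$, $k=0,1,2,\dots$, the events $W_t$ are disjoint. The distribution of $\bm m$ is the same for all settings. More than $16/(\eta\gamma^2)$ of these settings would therefore need a total probability greater than one, so no classical model exists.

\bigskip\noindent
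\textbf{Pairs with $d$ modes.}
We drop the hats on operators in this part. As before, it is enough to take $A_i=\eta d\,p_iP_i$, with rank-one projectors $P_i$ and $\sum_ip_iP_i=I/d$. We take finitely many outcomes, since every measurement in finite dimension is a randomisation of such measurements \cite{Chiribella}. The signal states are $\eta p_i\rho_i(\mu)$ for a click and $(1-\eta)I/d$ for silence, where
\begin{equation}
\rho_i(r)=r\,\frac{I-P_i}{d-1}+(1-r)\frac Id .
\end{equation}
Let $\psi$ be the projector on a uniformly random pure state. We show that every convex function $F$ on the Hermitian matrices of unit trace obeys
\begin{equation}\label{convex}
\E F(\psi)\ge\int_0^1(d-1)r^{d-2}\sum_ip_iF\big(\rho_i(r)\big)\,dr .
\end{equation}
By convolution with a narrow kernel we may assume that $F$ is smooth. The next inequality is closely related to the Gaussian update of Ref.~\cite{ZhangChen}. Keeping track of the parameter $r$ is what allows us to include loss.

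For a smooth convex $\Phi$ with derivative $D\Phi$, and for $P=\Outer aa$, we claim that
\begin{equation}\label{step}
\E\big[(d-1)\Phi(\psi)+D\Phi(\psi)[\psi-P]\big]\ge(d-1)\,\Phi\Big(\frac{I-P}{d-1}\Big).
\end{equation}
Write the random state as $\sqrt x\,|a\rangle+\sqrt{1-x}\,|b\rangle$. Here $|b\rangle$ is a uniform unit vector orthogonal to $|a\rangle$, and $x$ is independent of it with density $(d-1)(1-x)^{d-2}$. Define
\begin{equation}
\varphi(x,v)=\E_b\,\Phi\big(xP+(1-x)\Outer bb+v\Outer ab+v\Outer ba\big).
\end{equation}
This function is convex and even in $v$, so $\partial_v\varphi\ge0$ for $v\ge0$. Put $v=\sqrt{x(1-x)}$ and $\chi(x)=\varphi(x,v)$, so that $\chi'=\partial_x\varphi+(1-2x)\,\partial_v\varphi/2v$. Then
\begin{equation}
\E_b\,D\Phi(\psi)[\psi-P]=-(1-x)\,\partial_x\varphi+v\,\partial_v\varphi
=-(1-x)\chi'+\frac{1-x}{2v}\,\partial_v\varphi\ge-(1-x)\chi' .
\end{equation}
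The left side of Eq.~\eqref{step} is therefore at least
\begin{equation}
-(d-1)\int_0^1\frac{d}{dx}\big[(1-x)^{d-1}\chi(x)\big]dx=(d-1)\,\E_b\,\Phi(\Outer bb),
\end{equation}
and Jensen's inequality gives Eq.~\eqref{step}.

We apply Eq.~\eqref{step} to $\Phi(X)=F(rX+(1-r)I/d)$ and average over $P=P_i$ with weights $p_i$. The derivative term is linear in $P$, so $P$ may be replaced there by $I/d$. With $G(r)=\E F(r\psi+(1-r)I/d)$, this gives
\begin{equation}
(d-1)G(r)+rG'(r)\ge(d-1)\sum_ip_iF\big(\rho_i(r)\big).
\end{equation}
Multiplying by $r^{d-2}$ and integrating from 0 to 1 proves Eq.~\eqref{convex}.

Let $r_0=(1-\eta)^{1/(d-1)}$. Under the density $(d-1)r^{d-2}$, the interval $[r_0,1]$ has weight $\eta$ and mean $\mu^{(d)}$. We apply Jensen's inequality on this interval for each $i$. On $[0,r_0]$ we apply it to all $i$ together, using $\sum_ip_i\rho_i(r)=I/d$. The result is
\begin{equation}\label{jensen}
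\E F(\psi)\ge\eta\sum_ip_iF\big(\rho_i(\mu^{(d)})\big)+(1-\eta)F(I/d).
\end{equation}

We finish with a standard duality argument \cite{Blackwell,Zhang}. Let $i$ now include silence. As the herald rule $f_i(\psi)$ varies, the families $\{\E[f_i(\psi)\,\psi]\}_i$ form a compact convex set. Its support function at Hermitian matrices $\{Z_i\}$ is $\E\max_i\Tr(Z_i\psi)$. Equation~\eqref{jensen} with $F(X)=\max_i\Tr(Z_iX)$ shows that no $\{Z_i\}$ separates the required signal states from this set. A herald rule therefore exists at $\mu=\mu^{(d)}$. Smaller $\mu$ is reached by sometimes replacing the announced label with one drawn from $p_i$.

For the converse, we let the analyser project on a uniformly random basis $\{P_i\}$, as in Ref.~\cite{Wiseman}. Consider the sum over click outcomes
\begin{equation}
J=\sum_i\Tr\big\{\rho^{(s)}_i\big[(1-r_0)I-dP_i\big]\big\}.
\end{equation}
The entangled source gives $J=\eta(\mu-r_0)$. In a classical model, a pure signal state $\psi$ contributes at most $(r-r_0)_+$, where $r=1-d\min_i\Tr(P_i\psi)$. The overlaps $\Tr(P_i\psi)$ are uniform on the simplex, so $r$ has the density $(d-1)r^{d-2}$ for every $\psi$. The average of $J$ over bases is thus at most $\eta(\mu^{(d)}-r_0)$, and a classical model requires $\mu\le\mu^{(d)}$. This proves Eq.~\eqref{qudit}.

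\end{document}
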